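\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{notat}[thm]{Notation}
\newtheorem{ex}[thm]{Example}

\newcommand{\lra}{\longrightarrow}
\newcommand{\MM}{\mathfrak{m}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Tor}{Tor}

\title{Golod determinantal facet ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\bf Abstract:} We determine which generalized determinantal facet ideals are
Golod, when the minors are smaller than the number of rows or have size three.
In the first case the complex must be a simplex. For $3\times 3$ minors of a
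matrix with three rows, the ideal is Golod exactly when the union of any two
facets contains a third facet. In both cases the Golod property does not depend
on the field, and it is equivalent to the triviality of the product on Koszul
homology. This answers two questions of Javadekar for these ideals.

\section*{Introduction}

Let $X$ be an $m\times n$ matrix of indeterminates, and let $\Delta$ be a family
of $t$-element sets of columns of $X$. The minors of size $t$ whose columns form
a member of $\Delta$ generate an ideal $I_\Delta$. For $t=m$ these are the
determinantal facet ideals of Ene, Herzog, Hibi, and Mohammadi \cite{ehhm}. The
case $t<m$ was studied by Almousa and VandeBogert \cite{av}. For $t=2$ one
obtains the generalized binomial edge ideals. This paper is about the Golod
property of $I_\Delta$.

The product on the Koszul homology of a Golod ring is trivial. The converse
fails, even for monomial ideals, as Katth\"an showed in \cite{ka}. In \cite{ja}
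Javadekar proved that the converse holds for ideals generated by any set of
$2\times 2$ minors of $X$. He showed that such an ideal is Golod only if it is
the ideal of maximal minors of a submatrix, in which case its resolution is
linear. Briggs, Chau, and De Stefani proved in \cite{bcd} that the ideal of all
the $t\times t$ minors is Golod if and only if its resolution is linear. For
proper subsets of the minors of size $t\geq 3$, linearity is no longer necessary.
Indeed, a computation in \cite{ja} shows that three of the four maximal minors of
a $3\times 4$ matrix generate a Golod ideal. This led Javadekar to ask two
questions about ideals generated by minors of size $t\geq 3$. The first is
whether the Golod property is still equivalent to the triviality of the product.
The second is when such an ideal is Golod, and in particular {\em which
generalized determinantal facet ideals are Golod}.

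We answer both questions for $I_\Delta$ whenever $t<m$ or $t=3$. Hence we obtain
a complete classification for minors of size three, and a classification for
minors of arbitrary size except when $t=m\geq 4$. We do not settle the case
$t=m\geq 4$, nor do we classify arbitrary sets of minors.

In Section~1 we fix the notation and give two ways of producing nonzero products
in Koszul homology (Propositions~\ref{far} and~\ref{near}). We also recall a
bound on the regularity that implies the Golod property. Section~2 is purely
combinatorial. There we call $\Delta$ {\em bridged} if the union of any two of
its facets contains a third one. In Theorem~\ref{isolated} we prove a structure
result for the non-facets of a bridged family of triples. Section~3 contains the
classification. The case $t<m$ is Theorem~\ref{small}. The main result is
Theorem~\ref{main}: for $t=m=3$, the ideal $I_\Delta$ is Golod if and only if
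$\Delta$ is bridged. Example~\ref{four} shows that this criterion fails for every
$t=m\geq 4$.

\section{Determinantal facet ideals}

Let $K$ be a field of arbitrary characteristic. Let $X=(x_{ij})$ be an
$m\times n$ matrix of indeterminates, let $S=K[X]$, and let $t$ be an integer
with $2\leq t\leq\min\{m,n\}$. We write $[n]=\{1,\ldots,n\}$, and we denote by
$\binom{V}{t}$ the family of the $t$-element subsets of a set $V$.

\begin{defn}
Let $\Delta\subseteq\binom{[n]}{t}$. The members of $\Delta$ are its
{\em facets}, and the other $t$-element sets are its {\em non-facets}. The
{\em generalized determinantal facet ideal} $I_\Delta\subseteq S$ is generated by
the $t\times t$ minors of $X$ whose set of columns is a facet, for all choices of
$t$ rows. Two $t$-element sets are {\em adjacent} if they have exactly $t-1$
elements in common.
\end{defn}

\begin{notat}
Let $P$ be a standard graded polynomial ring over $K$ with homogeneous maximal
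ideal $\MM$, and let $I\subseteq\MM^2$ be a homogeneous ideal. We denote by
$H(P/I)$ the homology algebra of the Koszul complex of $P/I$ on the variables of
$P$. Then $H_i(P/I)\cong\Tor_i^P(P/I,K)$, and $H_1(P/I)\cong I/\MM I$. The product
on $H(P/I)$ is {\em trivial} if $H_{\geq 1}(P/I)\cdot H_{\geq 1}(P/I)=0$. For a
finitely generated graded $P$-module $N$ we let
$$\reg N=\sup\{j-i \;|\; \Tor_i^P(N,K)_j\neq 0\}.$$
\end{notat}

We say that $I$ is {\em Golod} if $R=P/I$ is a Golod ring, that is, if
$$\sum_{i\geq 0}\dim_K\Tor_i^R(K,K)\,z^i=
\frac{(1+z)^{\dim P}}{1-\sum_{i\geq 1}\dim_KH_i(R)\,z^{i+1}}.$$
We use the following result of Golod \cite{go}, for which we refer to
\cite[Section~5.2]{avr}. For an element $a$ of homological degree $|a|$, we write
$\bar a=(-1)^{|a|+1}a$.

\begin{thm}(Golod)\label{golod}
If $R$ is Golod, then the product on $H(R)$ is trivial. Conversely, let
$\mathcal B$ be a homogeneous basis of $H_{\geq 1}(R)$. Suppose that for all
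$p\geq 1$ and all $h_1,\ldots,h_p\in\mathcal B$ there is an element
$\mu(h_1,\ldots,h_p)$ of the Koszul complex of $R$, with coefficients in $\MM R$,
such that $\mu(h)$ is a cycle in the class $h$ and
\begin{equation}\label{massey}
\partial\mu(h_1,\ldots,h_p)=\sum_{k=1}^{p-1}
\overline{\mu(h_1,\ldots,h_k)}\,\mu(h_{k+1},\ldots,h_p).
\end{equation}
Then $R$ is Golod.
\end{thm}

The next lemma is a well-known consequence. We include the short proof.

\begin{lemma}\label{degree}
Let $I\subseteq P$ be generated by forms of degree $t\geq 2$. If
$\reg P/I\leq 2t-3$, then $I$ is Golod.
\end{lemma}

\begin{proof}
Define the {\em weight} of a bihomogeneous element of the Koszul complex as its
internal degree minus its homological degree. Every $h\in\mathcal B$ has weight
at least $t-1$. We construct bihomogeneous elements $\mu(h_1,\ldots,h_p)$ of
weight at least $p(t-2)+1$, by induction on $p$. For $p=1$ choose any
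bihomogeneous representative. For $p\geq 2$, the right hand side of
(\ref{massey}) is a cycle by the identities already established. Its weight is
at least $p(t-2)+2\geq 2t-2>\reg P/I$. Hence it is the boundary of a
bihomogeneous element whose weight is one less. All the elements constructed have
positive weight, so their coefficients lie in $\MM R$, and Theorem~\ref{golod}
applies.
\end{proof}

Let $\varphi:P\lra P'$ be a degree preserving homomorphism of standard graded
polynomial $K$-algebras, and let $I'\subseteq P'$ be a homogeneous ideal with
$\varphi(I)\subseteq I'$. Then $\varphi$ induces a homomorphism of Koszul
complexes, hence a homomorphism of algebras $H(P/I)\lra H(P'/I')$. In homological
degree one this is the natural map $I/\MM I\lra I'/\MM'I'$. Therefore we can show
that a product is nonzero by specializing the matrix.

\begin{lemma}\label{ci}
Let $f,g\in I$ be forms of degree $t\geq 2$. Assume that $\varphi(f),\varphi(g)$
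is a regular sequence and that $\varphi(I)\subseteq(\varphi(f),\varphi(g))$. Then
$H_1(P/I)\cdot H_1(P/I)\neq 0$.
\end{lemma}

\begin{proof}
The Koszul homology of $P'/(\varphi(f),\varphi(g))$ is the exterior algebra on
the classes of $\varphi(f)$ and $\varphi(g)$. So the product of the classes of
$f$ and $g$ has nonzero image.
\end{proof}

We will apply Lemma~\ref{ci} when $\varphi(f)$ and $\varphi(g)$ are distinct
maximal minors of a matrix of indeterminates. Such minors are irreducible and not
proportional, so they form a regular sequence.

\begin{prop}\label{far}
Assume that one of the following holds.
\begin{itemize}
\item[(i)] There are facets $F\neq G$ such that $F\cup G$ contains no other facet.
\item[(ii)] $\Delta$ has at least two facets, and no two facets are adjacent.
\end{itemize}
Then $H_1(S/I_\Delta)\cdot H_1(S/I_\Delta)\neq 0$.
\end{prop}

\begin{proof}
(i) Set to zero the variables outside the first $t$ rows, and those outside the
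columns in $F\cup G$. Exactly two generators of $I_\Delta$ survive, and
Lemma~\ref{ci} applies.

(ii) Choose facets $F\neq G$ for which $a=|F\setminus G|$ is minimal. Then
$a\geq 2$. Write
$$F\setminus G=\{f_1,\ldots,f_a\},\qquad G\setminus F=\{g_1,\ldots,g_a\}.$$
Set to zero the same variables as in (i). In addition, replace column $g_k$ by
column $f_k$ for $1\leq k\leq a-1$. The minors on the first $t$ rows with columns
$F$ and $G$ become, up to sign, two distinct maximal minors of a $t\times(t+1)$
matrix of indeterminates.

Let $E\subseteq F\cup G$ be any other facet. By the minimality of $a$, both
$F\setminus E$ and $G\setminus E$ have at least $a$ elements. They are contained
in $(F\cup G)\setminus E$, which has exactly $a$ elements. Hence these three sets
coincide, and they are contained in $F\cap G$. In particular $f_1,g_1\in E$. The
minor with columns $E$ acquires two equal columns, so it specializes to zero. We
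conclude by Lemma~\ref{ci}.
\end{proof}

When $X$ has more than $t$ rows, adjacent facets also give rise to a nonzero
product. As in \cite{ja}, the product is detected in a Gorenstein ring, by means
of the duality theorem of Avramov and Golod \cite{ag}. We state it, together with
a result of Gulliksen and Neg{\aa}rd \cite{gn}, in the case that we need.

\begin{thm}(Gulliksen, Neg{\aa}rd; Avramov, Golod)\label{gor}
Let $Y$ be a $(t+1)\times(t+1)$ matrix of indeterminates, $t\geq 2$, and let
$A=K[Y]/I_t(Y)$. Then $A$ is Gorenstein of codimension $4$, and $H_4(A)$ is
one-dimensional and concentrated in degree $2t+2$. The multiplication
$H_2(A)\times H_2(A)\lra H_4(A)$ is a perfect pairing.
\end{thm}

\begin{prop}\label{near}
Let $I\subseteq S$ be generated by any set of $t\times t$ minors of $X$. Assume
that there are a $(t+1)\times(t+1)$ submatrix $Y$ of $X$ and two columns
$i\neq j$ of $Y$, such that $I$ contains every $t\times t$ minor of $Y$ that
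omits column $i$ or column $j$. Then $H_2(S/I)\cdot H_2(S/I)\neq 0$.
\end{prop}

\begin{proof}
Let $A=K[Y]/I_t(Y)$. Grade $K[Y]$ by $\ZZ^{t+1}$, giving degree $e_k$ to the
variables in column $k$, and let $\one=e_1+\cdots+e_{t+1}$. The ideal $I_t(Y)$ is
stable under permutations of the columns. So the multidegree of $H_4(A)$ is
symmetric, hence it equals $2\cdot\one$ by Theorem~\ref{gor}.

For $k\in\{i,j\}$, let $Y_k$ be obtained from $Y$ by deleting column $k$, and let
$A_k=K[Y_k]/I_t(Y_k)$. The Koszul complexes of $A$ and $A_k$ agree in every
multidegree whose $k$-th coordinate is zero. So $H(A_k)\lra H(A)$ is bijective in
these multidegrees.

By the Hilbert--Burch theorem, repeating column $i$ of $Y_j$ gives a minimal
syzygy of $I_t(Y_j)$. Its multidegree is $\one-e_j+e_i$. Hence there is a nonzero
class $z\in H_2(A)$ of this multidegree, and it comes from $H_2(A_j)$. The pairing
of Theorem~\ref{gor} is perfect and multigraded. So there is a class
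$z'\in H_2(A)$ of multidegree $\one-e_i+e_j$ such that $zz'\neq 0$. This class
comes from $H_2(A_i)$.

By assumption, for $k\in\{i,j\}$ the map $A_k\lra A$ factors as
$$A_k\lra S/I\lra A,$$
where the second map sets to zero the variables outside $Y$. Therefore $z$ and
$z'$ are the images of two classes in $H_2(S/I)$, and the product of these classes
is nonzero.
\end{proof}

\section{Bridged families of triples}

This section uses no algebra. We study the condition suggested by
Proposition~\ref{far}~(i).

\begin{defn}
A family $\Delta\subseteq\binom{V}{t}$ is {\em bridged} if, for any two distinct
facets $F$ and $G$, the set $F\cup G$ contains a facet different from $F$ and $G$.
\end{defn}

This resembles J\"ollenbeck's gcd condition for monomial ideals \cite{jo}. That
condition, however, only concerns pairs of coprime generators.

For the rest of the section $t=3$, and we write $abc$ for the triple
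$\{a,b,c\}$. A nonempty family of triples is {\em connected} if any two of its
members are joined by a sequence of members in which consecutive ones are
adjacent. Its {\em support} is the union of its members.

\begin{thm}\label{isolated}
Let $\Delta\subseteq\binom{V}{3}$ be bridged, and let $W$ be the support of a
connected family of non-facets. Then some element of $W$ belongs to no facet
contained in $W$.
\end{thm}

\begin{proof}
We proceed by induction on $|W|$. If $|W|=3$, then $W$ is a non-facet and there
is nothing to prove.

Let $|W|\geq 4$. Order the connected family so that each triple after the first
is adjacent to an earlier one. Each such triple adds at most one element to the
support of the earlier ones. Let $v$ be the last element to appear. Then $v$
belongs to a non-facet contained in $W$, and $W'=W\setminus\{v\}$ is the support
of a connected family of non-facets. By induction there is $u\in W'$ that belongs
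to no facet contained in $W'$. Let
$$A=\{a\in W'\setminus\{u\} \;|\; uva\in\Delta\},\qquad
B=W'\setminus(A\cup\{u\}).$$
The facets contained in $W$ that contain $u$ are exactly the triples $uva$ with
$a\in A$. If $A$ is empty, then $u$ has the required property. So we assume that
$A$ is not empty. Below, $a,a'$ denote distinct elements of $A$, and $b,b',b''$
denote distinct elements of $B$.

(1) {\em Every triple $vaa'$ is a facet.} The facets $uva$ and $uva'$ have union
$\{u,v,a,a'\}$, and $uaa'$ is a non-facet. Since $\Delta$ is bridged,
$vaa'\in\Delta$.

If $B$ were empty, then by (1) every triple in $W$ that contains $v$ would be a
facet, against the choice of $v$. So $B$ is not empty. We claim that no facet
contained in $W$ meets $B$, which will conclude the proof. We already know this
for the facets that contain $u$.

(2) {\em No triple $vab$ is a facet.} Otherwise $uva$ and $vab$ would be the only
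facets contained in $\{u,v,a,b\}$.

(3) {\em No triple $aa'b$ is a facet.} Otherwise, by (1) and (2), $vaa'$ and
$aa'b$ would be the only facets contained in $\{v,a,a',b\}$.

(4) {\em No triple $vbb'$ or $abb'$ is a facet.} Fix $a,b,b'$. By (2), the only
possible facets in $\{v,a,b,b'\}$ are $vbb'$ and $abb'$. Since $\Delta$ is
bridged, they are not both facets. Suppose that exactly one of them is a facet,
and call it $G$. Then $uva\cup G=\{u,v,a,b,b'\}$ contains no facet other than
$uva$ and $G$, a contradiction.

(5) {\em No triple $bb'b''$ is a facet.} Otherwise fix $a\in A$. By (2) and (4),
the only facets contained in $\{u,v,a,b,b',b''\}$ would be $uva$ and $bb'b''$.

Every triple in $W$ that meets $B$ and does not contain $u$ is of one of the types
considered in (2)--(5). This proves the claim.
\end{proof}

We call {\em components} the maximal connected families of non-facets. They form
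a partition of the set of non-facets. The next corollary will allow us to argue
by induction on the number of columns.

\begin{cor}\label{step}
Let $\Delta\subseteq\binom{V}{3}$ be bridged, and assume that every element of $V$
belongs to a facet. Let $D$ be a component, with support $W$. Then $W\neq V$, and
the family $\Delta_D=\binom{W}{3}\setminus D$ is bridged.
\end{cor}

\begin{proof}
Theorem~\ref{isolated} gives $W\neq V$. Suppose that $F,G\in\Delta_D$ are
distinct, and that all the other triples contained in $F\cup G$ belong to $D$. At
least three triples contained in $F\cup G$ are adjacent to $F$. So $F$ is adjacent
to a member of $D$. Since $F\notin D$ and $D$ is a component, $F$ is a facet of
$\Delta$. The same holds for $G$. Then $F$ and $G$ are the only facets of $\Delta$
in $F\cup G$, a contradiction.
\end{proof}

\begin{ex}\label{matroid}
The bases of a simple matroid of rank $3$ form a bridged family. Indeed, the union
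of two adjacent bases contains a unique circuit $C$, and it contains exactly
$|C|\geq 3$ bases. For two bases that are not adjacent, the exchange axiom
provides a third one.

Not every bridged family comes from a matroid. The family on $[5]$ that consists
of $123$ and of the six triples containing $5$ is bridged. The exchange axiom
fails for the facets $145$ and $123$ and the element $5$.
\end{ex}

\section{The Golod property}

We start with the case in which the size of the minors is smaller than the number
of rows. For $t=2$ the next theorem is contained in \cite{ja}. For
$\Delta=\binom{[n]}{t}$, the equivalence of (1) and (3) is contained in
\cite{bcd}.

\begin{thm}\label{small}
Let $2\leq t<m$, and let $\Delta\subseteq\binom{[n]}{t}$ be nonempty. The
following are equivalent:
\begin{enumerate}
\item $I_\Delta$ is Golod.
\item The product on $H(S/I_\Delta)$ is trivial.
\item $I_\Delta$ has a linear resolution.
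\item $\Delta$ has exactly one facet.
\end{enumerate}
\end{thm}

\begin{proof}
If (4) holds, then $I_\Delta$ is the ideal of maximal minors of an $m\times t$
matrix of indeterminates. It is resolved by the Eagon--Northcott complex
\cite{en}, so (3) holds. If (3) holds, then $\reg S/I_\Delta=t-1\leq 2t-3$, and
Lemma~\ref{degree} gives (1). By Theorem~\ref{golod}, (1) implies (2).

Assume now that $\Delta$ has at least two facets. If no two of them are adjacent,
then (2) fails by Proposition~\ref{far}~(ii). If $F$ and $G$ are adjacent facets,
let $Y$ be the submatrix of $X$ on the first $t+1$ rows and on the columns
$F\cup G$. Then (2) fails by Proposition~\ref{near}.
\end{proof}

We now turn to the case $t=m=3$. Here Golod ideals need not have a linear
resolution. We bound their regularity by comparing them with the ideal of all the
maximal minors.

\begin{notat}
Let $m=3$ and $V\subseteq[n]$. We denote by $X_V$ the submatrix of $X$ with
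columns $V$, and we let $S_V=K[X_V]$. The minor with columns $T$ is denoted by
$[T]$. For $\Delta\subseteq\binom{V}{3}$, possibly empty, we consider the
$S_V$-module
$$Q(V,\Delta)=I_3(X_V)/([T] \;|\; T\in\Delta).$$
\end{notat}

By \cite{en}, for $|V|\geq 3$ the ideal $I_3(X_V)$ has a linear resolution.
Moreover, the syzygies of its generators are generated by the Laplace relations
\begin{equation}\label{laplace}
\sum_{j\in U}\pm\, x_{ij}\,[U\setminus\{j\}]=0,\qquad
U\in\binom{V}{4},\quad 1\leq i\leq 3.
\end{equation}
Therefore $Q(V,\Delta)$ has one generator for each non-facet. Its relations are
obtained from (\ref{laplace}) by omitting the terms that correspond to facets.

\begin{prop}\label{linear}
If $\Delta\subseteq\binom{V}{3}$ is bridged, then $\reg Q(V,\Delta)\leq 3$.
\end{prop}

\begin{proof}
We proceed by induction on $|V|$. If $|V|\leq 3$, then $Q(V,\Delta)$ is either
zero or isomorphic to $S_V(-3)$. Let $|V|\geq 4$. We distinguish two cases.

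Suppose first that some $v\in V$ belongs to no facet, and let
$V'=V\setminus\{v\}$. Then $\Delta\subseteq\binom{V'}{3}$, and there is an exact
sequence
\begin{equation}\label{ses}
0\lra Q(V',\Delta)\otimes_{S_{V'}}S_V\lra Q(V,\Delta)\lra N\lra 0,
\end{equation}
where $N=I_3(X_V)/I_3(X_{V'})S_V$. The module on the left has regularity at most
$3$ by induction. For each $i$, the map
$$\Tor_i^{S_V}(I_3(X_{V'})S_V,K)\lra\Tor_i^{S_V}(I_3(X_V),K)$$
is injective. In fact, if we grade $S_V$ by the degree in the variables of column
$v$, it identifies the source with the part of degree zero of the target. Hence
$\Tor_i^{S_V}(N,K)$ is a quotient of $\Tor_i^{S_V}(I_3(X_V),K)$, and
$\reg N\leq 3$. The sequence (\ref{ses}) now gives $\reg Q(V,\Delta)\leq 3$.

Suppose next that every element of $V$ belongs to a facet. Any two triples
contained in a set $U$ of four elements are adjacent. So each relation
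(\ref{laplace}) involves non-facets from at most one component. It follows that
$$Q(V,\Delta)=\bigoplus_D Q_D,$$
where $D$ ranges over the components. The module $Q_D$ has a generator $e_T$ for
each $T\in D$, and its relations come from the sets $U$ that contain a member of
$D$.

Fix $D$, and let $W$ be its support. Let $T\in D$ and $w\in V\setminus W$. The
three other triples contained in $U=T\cup\{w\}$ are adjacent to $T$ and contain
$w$. They do not belong to $D$, so they are facets. Hence the relations coming
from $U$ are
$$x_{1w}e_T=x_{2w}e_T=x_{3w}e_T=0.$$
All the remaining relations of $Q_D$ come from sets $U\subseteq W$. They are
exactly the relations of $Q(W,\Delta_D)$, where
$\Delta_D=\binom{W}{3}\setminus D$. Thus $Q_D$ is the module $Q(W,\Delta_D)$, on
which the variables outside $X_W$ act as zero.

The minimal free resolution of $Q_D$ over $S_V$ is then the tensor product of the
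minimal free resolution of $Q(W,\Delta_D)$ over $S_W$ with the Koszul complex on
those variables. So the two modules have the same regularity. By
Corollary~\ref{step}, $\Delta_D$ is bridged and $|W|<|V|$. By induction
$\reg Q_D\leq 3$, and the proof is complete.
\end{proof}

\begin{thm}\label{main}
Let $t=m=3$, and let $\Delta\subseteq\binom{[n]}{3}$ be nonempty. The following
are equivalent:
\begin{enumerate}
\item $I_\Delta$ is Golod.
\item The product on $H(S/I_\Delta)$ is trivial.
\item $H_1(S/I_\Delta)\cdot H_1(S/I_\Delta)=0$.
\item The union of any two distinct facets of $\Delta$ contains a third facet.
\item $\reg S/I_\Delta\leq 3$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem~\ref{golod}, (1) implies (2), and clearly (2) implies (3). By
Proposition~\ref{far}~(i), (3) implies (4).

Assume (4), and consider the exact sequence
$$0\lra Q([n],\Delta)\lra S/I_\Delta\lra S/I_3(X)\lra 0.$$
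We have $\reg S/I_3(X)=2$, and $\reg Q([n],\Delta)\leq 3$ by
Proposition~\ref{linear}. This gives (5).

Finally, (5) implies (1) by Lemma~\ref{degree}, since $2t-3=3$.
\end{proof}

Together, Theorems~\ref{small} and~\ref{main} answer Javadekar's questions for
generalized determinantal facet ideals of $3\times 3$ minors.

\begin{cor}\label{three}
Let $m\geq 3$, and let $\Delta\subseteq\binom{[n]}{3}$ be nonempty. Over any field,
$I_\Delta$ is Golod if and only if the product on $H(S/I_\Delta)$ is trivial. This
happens if and only if $\Delta$ has only one facet, or $m=3$ and $\Delta$ is
bridged.
\end{cor}

\begin{rmk}
By Example~\ref{matroid}, for $m=3$ the minors indexed by the bases of any simple
matroid of rank $3$ generate a Golod ideal. The matroid need not be representable.
The example computed in \cite{ja} is the matroid on four points, exactly three of
which are collinear.
\end{rmk}

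Proposition~\ref{far}~(i) shows that, for every $t$, a Golod ideal $I_\Delta$
comes from a bridged family. We conclude by showing that the converse fails for
maximal minors of size at least four.

\begin{ex}\label{four}
Let $t=m\geq 4$ and $n=2t$, and label the columns by $1,\ldots,t,1',\ldots,t'$.
Let $\Delta$ consist of $F=\{1,\ldots,t\}$, of $G=\{1',\ldots,t'\}$, and of all
the $t$-element sets that contain a pair $\{i,i'\}$. The union of two distinct
facets has at least $t+1$ elements, so it contains a pair $\{i,i'\}$. Hence it
contains at least $t-1\geq 3$ facets, and $\Delta$ is bridged.

Now specialize column $i$ to $y_ie_i$ and column $i'$ to $z_ie_i$, where
$e_1,\ldots,e_t$ is the standard basis of $K^t$ and the $y_i,z_i$ are
indeterminates. The minors with columns $F$ and $G$ become $y_1\cdots y_t$ and
$z_1\cdots z_t$, and all the other generators of $I_\Delta$ become zero. By
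Lemma~\ref{ci}, the product on $H(S/I_\Delta)$ is not trivial. Therefore
$I_\Delta$ is not Golod.
\end{ex}

\end{document}
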